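\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{qsnonum}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Hofer gap via twisted tori]{The Hofer gap between integrable and autonomous Hamiltonian diffeomorphisms via twisted tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanevsky showed that every compact surface with an area form carries an integrable Hamiltonian diffeomorphism at positive Hofer distance from the autonomous ones. We give a short proof which treats all surfaces at once. It compares the solutions of Floer's equation on two tori, and uses neither braids nor Floer homology.
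\end{abstract}

\maketitle

\section{Introduction}

Katok asked whether low-dimensional conservative systems of zero entropy can always be approximated by integrable ones. Motivated by this problem, Brandenbursky and Khanevsky \cite{BK, Kha} went one step down the hierarchy and compared integrable maps with autonomous maps. This note concerns the comparison in Hofer's metric.

Let $(\Sigma,\omega)$ be a compact surface with an area form. All Hamiltonians are smooth and compactly supported in the interior of $\Sigma$, their vector fields are given by $\dd H=\omega(X_H,\cdot)$, and their time-one maps form the group $\Ham(\Sigma)$. An element of $\Ham(\Sigma)$ is \emph{autonomous} if some time-independent Hamiltonian generates it. It is \emph{integrable} if it preserves a smooth function which is constant on no nonempty open set. The \emph{Hofer distance} $\dist_H(g,h)$ is the infimum of
\[
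  \|F\|=\int_0^1(\max F_t-\min F_t)\,\dd t
\]
over the Hamiltonians $F$ generating $h^{-1}g$ (or, equivalently, its conjugate $gh^{-1}$).

\begin{qsnonum}
Can autonomous maps come arbitrarily Hofer-close to any given integrable map?
\end{qsnonum}

They cannot. Our purpose is to give a simple proof of the main theorem of \cite{Kha}:

\begin{thm}[Khanevsky]\label{T:main}
For every $(\Sigma,\omega)$, some integrable $g\in\Ham(\Sigma)$ lies outside the Hofer closure of the set of autonomous Hamiltonian diffeomorphisms.
\end{thm}

We deduce it from a criterion that involves a single periodic orbit. As usual, a fixed point is \emph{non-degenerate} if $1$ is not an eigenvalue of the differential there.

\begin{thm}\label{T:criterion}
Let $g\in\Ham(\Sigma)$, and suppose that $g^2$ has a non-degenerate fixed point $p$ with $g(p)\neq p$. Then $g$ is at positive Hofer distance from the set of autonomous maps.
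\end{thm}

In Section~\ref{S:Tori} we write Floer's equation on a family of tori $T_\theta$, $\theta\in[0,1]$. Its solutions on $T_0$ are the fixed points of $g^2$, and those on $T_1$ are the fixed points of $g$. In Section~\ref{S:Hofer} we show that, for $g$ close to an autonomous map, the mod $2$ count of solutions passing near $p$ would be the same on both tori. As the two counts are $1$ and $0$, this proves Theorem~\ref{T:criterion} for closed connected surfaces, including the sphere. Section~\ref{S:Proof} gives the integrable example and Section~\ref{S:Surf} removes the restriction on $\Sigma$.

\medskip

Related results: the proof in \cite{Kha} extends the Floer-theoretic braid stability theorem of Alves and Meiwes \cite{AM} to certain degenerate maps, and finds braids that no autonomous flow induces. The disk, the sphere and the remaining surfaces are handled separately, the sphere in outline.

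The work closest to ours is that of Polterovich and Shelukhin \cite{PS16} and of Sugimoto \cite{Sug}. In \cite{PS16}, following a suggestion of Seidel, isolated periodic points are turned into a Hofer-robust obstruction to autonomy by rotating loops in filtered Floer homology. Sugimoto extended this to all closed symplectic manifolds, using a twisted Floer equation on the cylinder. His Lemma~2.1 and Claim~4.1 give Theorem~\ref{T:criterion} for closed $\Sigma$ when all fixed points of $g^2$ are non-degenerate and the orbit of $p$ is contractible. The obstruction and the idea of shifting time continuously thus belong to these authors. Our simplification is to close the cylinder up into a torus. Since the domain is then compact, there are no asymptotics, broken trajectories or gluing. We need no chain complex, action filtration or continuation map, and no diffeomorphism has to be made non-degenerate.

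The relation between holomorphic tori and periodic points is known from Ionel and Parker \cite{IP}. The scheme of deforming an equation with one solution into an equation with none is Gromov's \cite{Gro}. Our example is a version of the map used in \cite{BK} for the $C^0$ problem. Finally, we obtain only a positive distance. For arbitrarily large distances see \cite{BK} (integrable maps of the annulus) and \cite{PS16, PS26} (with no integrability requirement).

\section{Tori and autonomous flows}\label{S:Tori}

Until Section~\ref{S:Surf} the surface $\Sigma$ is closed and connected.

If $g$ is autonomous and $p$ has period two, the flow line from $p$ to $g(p)$ consists of fixed points of $g^2$, so $p$ is degenerate. To make this observation robust, we replace sliding along a flow line by twisting a torus.

Let $G_t$ be a Hamiltonian and $J_t$ a smooth family of $\omega$-compatible almost complex structures, both $1$-periodic in $t$. Denote by $g_t$ the flow of $G$ and put $g=g_1$, so that $g_{t+1}=g_t\circ g$. For $\theta\in[0,1]$ let $T_\theta$ be the quotient of $\RR^2$ by
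\[
  (s,t+2)\sim(s,t),\qquad (s+3,t)\sim(s,t+\theta).
\]
We regard maps on $T_\theta$ also as periodic maps on $\RR^2$. Fix a smooth non-decreasing function $\beta$ with $\beta(s)=0$ for $s\le1$ and $\beta(s)=1$ for $s\ge2$. The formulas
\[
  K_{s,t}=(1-\beta(s))\,G_t+\beta(s)\,G_{t+\theta},\qquad
  J_{s,t}=J_{t+\theta\beta(s)}\qquad(0\le s\le 3)
\]
define smooth families parametrized by $T_\theta$, equal to $G_t$ and $J_t$ on the strip $|s|<1$. Let $\cM_\theta$ be the set of smooth maps $u:T_\theta\to\Sigma$ \emph{of degree zero} that solve Floer's equation
\begin{equation}\label{E:floer}
  \partial_su+J_{s,t}(u)\bigl(\partial_tu-X_{K_{s,t}}(u)\bigr)=0 .
\end{equation}
The \emph{energy} $E(u)$ of a solution is the integral of $|\partial_su|^2=\omega(\partial_su,J_{s,t}\partial_su)$ over its domain.

On the strip $|s|<1$, and on the whole plane if $\theta=0$, the substitution $u(s,t)=g_t(w(s,t))$ removes the Hamiltonian term and preserves the energy. With $I_t=g_t^*J_t$, the equation and the periodicity in $t$ become
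\begin{equation}\label{E:frame}
  \partial_sw+I_t(w)\,\partial_tw=0,\qquad w(s,t)=g^2\bigl(w(s,t+2)\bigr).
\end{equation}

\begin{lem}\label{L:tori}
For $x\in\Sigma$ put $u_x(s,t)=g_t(x)$.
\begin{enumerate}
\item[(a)] If $G_t=H+F_t$ with $H$ independent of $t$, then $E(u)\le2\|F\|$ for all $\theta$ and all $u\in\cM_\theta$.
\item[(b)] $\cM_0=\{u_x : x\in\Fix(g^2)\}$ and $\cM_1=\{u_x : x\in\Fix(g)\}$.
\item[(c)] If $p$ is a non-degenerate fixed point of $g^2$, the linearization of \eqref{E:floer} at $u_p\in\cM_0$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{E:floer},
\[
  |\partial_su|^2=\omega(\partial_su,\partial_tu-X_K)
  =\omega(\partial_su,\partial_tu)+\partial_s\bigl(K_{s,t}(u)\bigr)-(\partial_sK_{s,t})(u).
\]
Integrate over $T_\theta$. The first term on the right contributes zero because $\deg u=0$, and the second because $T_\theta$ is closed. Therefore
\begin{equation}\label{E:energy}
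  E(u)=\int_0^3\!\!\int_0^2\beta'(s)\,(G_t-G_{t+\theta})(u(s,t))\,\dd t\,\dd s .
\end{equation}
The function $H$ cancels, so $E(u)\le\int_0^2(\max F_t-\min F_{t+\theta})\,\dd t=2\|F\|$.

(b) For $\theta\in\{0,1\}$ we have $K_{s,t}=G_t=G_{t+\theta}$, and \eqref{E:energy} gives $\partial_su=0$. Then \eqref{E:floer} says that $u=u_x$ for some $x$. The map $u_x$ descends to $T_0$ exactly when $g^2(x)=x$, and to $T_1$ exactly when $g(x)=x$. It factors through a circle, so its degree is zero.

(c) Put $L=\dd_p(g^2)$. By \eqref{E:frame}, an element of the kernel corresponds to a map $\xi:\RR^2\to T_p\Sigma$ with
\[
  \partial_s\xi+I_t(p)\,\partial_t\xi=0,\qquad \xi(s+3,t)=\xi(s,t)=L\,\xi(s,t+2).
\]
Stokes' theorem on the rectangle $R=[0,3]\times[0,2]$ gives
\[
  \int_R\omega_p(\partial_s\xi,I_t\partial_s\xi)=\int_R\omega_p(\partial_s\xi,\partial_t\xi)
  =\frac12\int_{\partial R}\omega_p(\xi,\dd\xi)=0,
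\]
where opposite sides cancel since $L$ preserves $\omega_p$. Hence $\xi$ is a constant vector fixed by $L$, that is, $\xi=0$.
\end{proof}

\section{Hofer's metric and stability of the count}\label{S:Hofer}

We use two textbook facts about equations of the form \eqref{E:floer}, with arbitrary smooth $K_{s,t}$ and compatible $J_{s,t}$. See \cite[Chapters~3, 4, 8 and Appendices~B, C]{MS}.

\textbf{Compactness.} Let $u_n:\Omega\to\Sigma$ solve such equations on an open set $\Omega\subset\RR^2$, with data $(K^n,J^n)$ converging in $C^\infty_{loc}$. If $\sup_nE(u_n)<\Area(\Sigma)$, then a subsequence of $u_n$ converges in $C^\infty_{loc}$. (A blow-up of the gradients would produce a non-constant holomorphic sphere, whose area is at least $\Area(\Sigma)$.)

\textbf{Fredholm property.} Over the Banach manifold of $W^{1,3}$-maps $u$ from a torus to $\Sigma$, the left side of \eqref{E:floer} is a smooth section of the bundle with fibers $L^3(u^*T\Sigma)$, and it depends smoothly on parameters. Its zeros are smooth. At a zero, the linearization is a Fredholm operator with smooth kernel and, by Riemann--Roch, of index $2\deg(u)\chi(\Sigma)$.

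\medskip

Let $g$ and $p$ be as in Theorem~\ref{T:criterion}. Choose a closed disk $U$ with $p$ in its interior and $U\cap\Fix(g^2)=\{p\}$. Choose also a smooth family $I_t$, $t\in\RR$, of compatible almost complex structures with $I_{t+1}=g^*I_t$. For instance, pull back a fixed structure by the flow of any $1$-periodic Hamiltonian generating $g$. These choices, and hence the constant in the next lemma, are made before any autonomous map is given.

\begin{lem}\label{L:barrier}
There is $0<\hbar<\Area(\Sigma)$ with the following property. Every solution of $\partial_sw+I_t(w)\,\partial_tw=0$ on $Q=(-1,1)\times(-1,3)$ with
\[
  w(0,0)=g^2(w(0,2))\in\partial U
\]
has energy at least $\hbar$.
\end{lem}

\begin{proof}
Otherwise there are such solutions with energies tending to zero. By compactness a subsequence converges to a solution of zero energy, that is, to a constant. This constant is a fixed point of $g^2$ on $\partial U$, and there is no such point.
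\end{proof}

Theorem~\ref{T:criterion} for closed connected $\Sigma$ is a consequence of the following estimate.

\begin{prop}\label{P:gap}
Every autonomous $h\in\Ham(\Sigma)$ satisfies $\dist_H(g,h)\ge\hbar/4$.
\end{prop}

\begin{proof}
Suppose that $\dist_H(g,h)<\hbar/4$, where $h=h_1$ and $h_t$ is the flow of a time-independent $H$.

\underline{Step 1:} the energy is small.
Generate $h^{-1}g$ by a Hamiltonian $P$ with $\|P\|<\hbar/4$. After reparametrizing time, $P_t=0$ for $t$ near $0$ and $1$. Put $F_t=P_t\circ h_t^{-1}$ for $t\in[0,1]$ and extend it $1$-periodically. By the composition formula, the flow $g_t$ of $G_t=H+F_t$ has $g_1=g$. The family $J_t=(g_t)_*I_t$ is $1$-periodic, since $J_{t+1}=(g_t)_*g_*g^*I_t=J_t$. Apply Section~\ref{S:Tori} to these $G_t$ and $J_t$. The family $I_t$ in \eqref{E:frame} is then the one chosen above, and Lemma~\ref{L:tori}(a) gives
\[
  E(u)\le 2\|F\|=2\|P\|<\hbar/2\qquad\text{for all }\theta\in[0,1],\ u\in\cM_\theta .
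\]

\underline{Step 2:} solutions cannot escape.
Identify $T_\theta$ with $T_0$ by the shear $(s,t)\mapsto(s,t+\theta s/3)$ and consider
\[
  Z=\{(\theta,u) : \theta\in[0,1],\ u\in\cM_\theta,\ u(0,0)\in U\}.
\]
Open unit disks in $\RR^2$ embed in every $T_\theta$. Compactness applies on each of them by Step~1, so $Z$ is compact in the $C^\infty$ topology.

Moreover, $u(0,0)\notin\partial U$ for all $(\theta,u)\in Z$. Indeed, $w(s,t)=g_t^{-1}(u(s,t))$ satisfies \eqref{E:frame} for $|s|<1$, and $w(0,0)=u(0,0)$. The rectangle $Q$ covers each point of $T_\theta$ at most twice, so the energy of $w$ on $Q$ is at most $2E(u)<\hbar$. Now apply Lemma~\ref{L:barrier}.

\underline{Step 3:} parity.
Let $\mathcal B$ be the Banach manifold of $W^{1,3}$-maps $u:T_0\to\Sigma$ of degree zero with $u(0,0)$ in the interior of $U$. By Step~2, the compact set $Z$ is the zero set of the section $\mathcal F(\theta,u)$ over $[0,1]\times\mathcal B$ defined by \eqref{E:floer}. For fixed $\theta$ this section has Fredholm index zero. The only fixed point of $g^2$ in $U$ is $p$, and $g(p)\neq p$. So by Lemma~\ref{L:tori}(b), $\mathcal F$ has the single zero $u_p$ at $\theta=0$ and no zero at $\theta=1$. By Lemma~\ref{L:tori}(c), the linearization at $u_p$ is bijective. This contradicts the homotopy invariance of the mod $2$ count of zeros.

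For completeness we recall the proof of this invariance. At a point of $Z$ the cokernel of the linearization is spanned by finitely many smooth sections of $u^*T\Sigma$. Each has the form $Y(u)$ for a vector field $Y$ on $\Sigma$ depending on $(s,t)\in T_0$. Since $Z$ is compact and surjectivity is an open condition, there are such fields $Y_1,\dots,Y_N$ for which
\[
  \mathcal F(\theta,u)+\theta(1-\theta)\sum_{i=1}^Na_iY_i(u),\qquad a\in\RR^N,
\]
has surjective derivative in $(u,a)$ along $Z\times\{0\}$. Near $Z\times\{0\}$ its zeros form an $(N+1)$-manifold $W$, whose boundary consists of the points $(0,u_p,a)$. Let $V$ be a relatively compact open neighborhood of $Z\times\{0\}$ in $W$. The projection $W\to\RR^N$ does not vanish on the compact set $\overline V\setminus V$. Hence its fiber in $V$ over a small regular value, which exists by Sard's theorem, is a compact $1$-manifold with exactly one boundary point. This is impossible.
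\end{proof}

\section{Proof of Theorem~\ref{T:main} for closed surfaces}\label{S:Proof}

Rescale a Darboux chart to obtain a disk $\{|z|<6\}$ in $\Sigma$ on which $\omega$ is a constant multiple of the Euclidean area form. Take a smooth function $\alpha$ equal to $\pi$ on $[0,4]$ and to $0$ on $[5,\infty)$. Define a large and a small half-turn by
\[
  \rho(z)=e^{i\alpha(|z|)}z,\qquad \sigma(z)=2+e^{i\alpha(5|z-2|)}(z-2),
\]
and extend both by the identity. They are generated by compactly supported functions of $|z|$ and of $|z-2|$ respectively, so $g=\rho\circ\sigma$ belongs to $\Ham(\Sigma)$.

\underline{Claim 1:} $g$ is integrable.

There is a Morse function $m$ on $\Sigma$ such that
\begin{itemize}
\item $m=|z|^2$ near $0$ and near the annulus $\{4\le|z|\le5\}$,
\item $m=|z\mp2|^2$ near the disks $\{|z\mp2|\le1\}$,
\item $m(-z)=m(z)$ for $|z|\le5$.
\end{itemize}
Indeed, the first two conditions concern disjoint closed sets, are symmetric under $z\mapsto-z$, and create only non-degenerate critical points. Extend the function they prescribe to a Morse function on the surface $\{0<|z|\le5\}/\pm1$, pull it back, and extend the result to a Morse function on $\Sigma$. The first and third conditions give $m\circ\rho=m$, and the second gives $m\circ\sigma=m$. So $g$ preserves $m$, which, being Morse, is constant on no nonempty open set.

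\underline{Claim 2:} $g$ is not a Hofer limit of autonomous maps.

We have $g(z)=z-4$ near $2$ and $g(z)=-z$ near $-2$. Thus $g(2)=-2$, while $g^2(z)=4-z$ near $2$. So $p=2$ is a fixed point of $g^2$ with differential $-\mathrm{Id}$, and Theorem~\ref{T:criterion} applies. \qed

\section{Extension to all compact surfaces}\label{S:Surf}

Let $\Sigma$ be any compact surface, and let $g$ and $p$ be as in Theorem~\ref{T:criterion}. Take the component of $\Sigma$ containing $p$, cap off its boundary circles by disks, and extend $\omega$ to an area form on the resulting closed surface $\widehat\Sigma$. Restrict Hamiltonians to this component and extend them by zero. This does not increase $\|\cdot\|$, since they vanish near the boundary. The induced homomorphism $\Ham(\Sigma)\to\Ham(\widehat\Sigma)$ therefore does not increase Hofer distances, and it takes autonomous maps to autonomous maps. Theorem~\ref{T:criterion} for $\Sigma$ now follows from Proposition~\ref{P:gap} for $\widehat\Sigma$.

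The construction of Section~\ref{S:Proof} works unchanged in the interior of $\Sigma$, so Theorem~\ref{T:main} holds for every compact surface. \qed

\begin{rmk}
The closing question of \cite{BK} (arXiv version) asks whether the map constructed there, a half-turn of an annulus composed with a twist of a small disk, fails to be a Hofer limit of autonomous maps. The center of that disk has period two. So Theorem~\ref{T:criterion} gives a positive answer whenever the angle of the twist at the center is not a multiple of $2\pi$.
\end{rmk}

\end{document}
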